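# Optimal bilocal Clifford distillation protocols through shadow enumerators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilocal Clifford protocols turn $n$ noisy Bell pairs into $k$ better ones. For Werner states, the protocols with the highest output fidelity have so far been found by exhaustive search, which stops at about $n=10$. We prove an explicit upper bound on the output fidelity for all $n\ge2$, all $k$ and all input fidelities $1/2<F<1$. For $k=1$ and $n=9,10,11,15,16,17,27,28,29$, we give protocols that attain the bound at every $F$. For $F<(1+\sqrt3)/4$, we show that the smallest output infidelity is $(2^k-2^{-k})/(2^k+(2F)^n)$, up to a relative error that is exponentially small in $n$. The bound also holds for protocols based on non-stabiliser codes, and for adaptive protocols in which only one party is restricted to stabiliser operations.

## 1 Introduction

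Quantum networks deliver imperfect entanglement, and distillation trades several imperfect pairs for fewer good ones [1, 2]. A basic question is how high a fidelity can be reached from $n$ pairs when the parties may reject a run.

Jansen, Goodenough, de Bone, Gijswijt and Elkouss [3] studied this question for *bilocal Clifford protocols*. By enumerating double cosets of the symplectic group, they found the best $n$-to-1 protocols for up to $n=8$ copies of a Werner state. They estimated that enumeration becomes infeasible at around $n=11$. Goodenough et al. [4] used graph codes to treat $n$-to-$k$ protocols for $n$ up to about 10. For large $n$, Gu, Leone, Goodenough and Khatri [5] showed that a random protocol has output infidelity at most $2^k(2F)^{-n}$.

The available converse bounds do not decide whether this can be improved. Relaxations to PPT or non-entangling operations [6, 7, 8] allow an exponentially smaller infidelity, see Section 5.2. Ashikhmin, Barg, Knill and Litsyn [9] found the decay exponent of the probability of an undetected error when $k/n$ exceeds a positive threshold. The output infidelity is that probability divided by the success probability, and a degenerate code can raise the latter exponentially.

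Here we bound the ratio itself, without enumerating protocols. Write $F_{\rm opt}(n,k)$ for the highest output fidelity of a bilocal Clifford protocol on $n$ Werner states of fidelity $F$. Theorem 4.2 bounds $F_{\rm opt}(n,k)$ by an explicit rational function of $F$. It has three main consequences.

First, the bound is attained at every $F$ for $k=1$ and $n=9,10,11,15,16,17,27,28,29$, and for $k=2$ and $n=3,9,15,27$ (Theorem 5.1). It also reproduces the optima of [3] for $n=2,3,4,5,7,8$.

Second, for every $1/2<F<(1+\sqrt3)/4\approx0.683$ there is a $\lambda<1$ such that, uniformly in $k$,
$$
1-F_{\rm opt}(n,k)=\bigl(1-O(\lambda^{n/6})\bigr)\,\frac{2^k-2^{-k}}{2^k+(2F)^n}
$$
(Theorem 5.2). In this range random protocols are therefore asymptotically optimal, including the constant factor.

Third, these protocols remain optimal if we allow many rounds of communication, arbitrary acceptance rules and arbitrary operations on Bob's side (Corollary 5.4).

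Our starting point is due to Rains. We use his shadow enumerator [11] and the Bürmann–Lagrange expansion, as in his bounds on the distance of quantum codes [11, 12]. A distance bound controls only the order at which the infidelity vanishes as $F\to1$. The new step is a comparison between two truncated expansions that is valid at every $F$. Proving that one code is optimal at all noise levels is in the spirit of the work of Cohn and Zhao on classical codes [13].

Sections 2 and 3 fix notation and express the output fidelity through weight enumerators. Section 4 proves the bound, Section 5 derives the optimality results, and Section 6 discusses what remains open.

## 2 Preliminaries

### 2.1 Pauli strings and Werner states

We identify Pauli strings on $n$ qubits with vectors in $\mathbb F_2^{2n}$. We write $\omega$ for the symplectic form, $S^\perp$ for the symplectic complement of a subspace $S$, and $\operatorname{wt}$ for the number of non-identity factors. A subspace is *isotropic* if $S\subseteq S^\perp$. The coefficient of $t^j$ in a series $f$ is $[t^j]f$, and sequences vanish at negative indices.

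Throughout, $1/2<F<1$, $n\geq2$, $1\le k\le n$ and $K=2^k$. We set
$$
x=\frac{1-F}{3F},\quad w=\frac{4F-1}{3},\quad \mu=\frac1x,\quad\nu=\frac1w,
$$
$$
\alpha=\frac{4F-1}{2F+1},\quad\beta=1-\alpha,\quad\theta=\alpha-\beta,\quad z=\frac{\alpha\beta}2 .
$$
The state of $n$ Werner pairs arises from $|\Phi^+\rangle^{\otimes n}$ by applying the string $v$ to Bob's qubits with probability $p(v)=F^nx^{\operatorname{wt}v}$.

We have $\mu>3>\nu>1$, $0<\theta<1$ and $0<z<1/8$. Put $\zeta(t)=t(1-t)/(1+t)^2$. Substitution gives
$$
\theta=\frac{1-3x}{1+x},\quad \zeta(x)=\zeta(w)=z,\quad \mu+\nu=\frac1z-2,\quad \mu-\nu=\frac\theta z, \tag{1}
$$
as well as $\beta\mu=1+\alpha$ and $\alpha\nu=1+\beta$. With $\Delta(t)=(1-\mu t)(1-\nu t)$, it follows that
$$
1-\frac{\zeta(t)}z=\frac{\Delta(t)}{(1+t)^2},\quad
\frac{1-3t}{\Delta(t)}=\frac{\alpha}{1-\mu t}+\frac\beta{1-\nu t},\quad
\frac{\theta(1+t)}{\Delta(t)}=\frac{\alpha}{1-\mu t}-\frac\beta{1-\nu t}. \tag{2}
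$$

### 2.2 Weight enumerators and the shadow

Let $M\ge0$ be an operator on $n$ qubits of rank at most $K$. Its weight enumerators [10, 11] are
$$
A(t)=\sum_iA_it^i=\sum_E t^{\operatorname{wt}E}\,(\operatorname{tr}EM)^2,\qquad
B(t)=\sum_iB_it^i=K\sum_Et^{\operatorname{wt}E}\operatorname{tr}(EMEM),
$$
where $E$ runs over the Pauli strings. Applying the Cauchy–Schwarz inequality to the eigenvalues of $M^{1/2}EM^{1/2}$ gives
$$
0\le A_i\le B_i. \tag{3}
$$

Suppose that $KM$ is the projector onto a stabiliser code, with isotropic subspace $S$ of dimension $n-k$. Then $A_i$ and $B_i$ count the strings of weight $i$ in $S$ and $S^\perp$, respectively. The *shadow* of $S$ is the set of $v$ with $\omega(v,v')\equiv\operatorname{wt}v'\pmod 2$ for all $v'\in S$.

**Lemma 2.1** (Rains [11]). *There are $s_0,\dots,s_n\ge0$ such that*
$$
A(t)=\sum_js_j(1+t)^{n-j}(1-3t)^j,\qquad B(t)=K\sum_j(-1)^js_j(1+t)^{n-j}(1-3t)^j .
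$$
*For a stabiliser code, $s_j=0$ unless the shadow contains a string of weight $n-j$.*

Appendix A contains a proof in this normalisation.

### 2.3 Ratios of sequences

We use the following standard fact from total positivity [15]. The symbol $*$ denotes convolution.

**Lemma 2.2.** *Let $(c_j)_{j\ge0}$ be nonnegative and log-concave, with $c_0>0$ and no internal zeros. If $e_j>0$ and $f_j/e_j$ is monotone for $j\ge0$, then $(c*f)_j/(c*e)_j$ is monotone in the same direction.*

*Proof.* We have
$$
(c*f)_{j+1}(c*e)_j-(c*f)_j(c*e)_{j+1}=\sum_{p<q}(c_{j+1-q}c_{j-p}-c_{j+1-p}c_{j-q})(f_qe_p-f_pe_q).
$$
The first factor of each term is nonnegative by log-concavity. ∎

## 3 Bilocal Clifford protocols

In a bilocal Clifford protocol, Bob applies a Clifford unitary $C$ and Alice applies its complex conjugate. Both measure their last $n-k$ qubits in the computational basis, and they keep the other $k$ pairs if their outcomes agree. The output fidelity $F_{\rm out}$ is the overlap of the kept state with $|\Phi^+\rangle^{\otimes k}$.

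Our proof covers a larger class. In a *conjugate filter*, Bob applies an arbitrary nonzero Kraus operator $L:\mathbb C^{2^n}\to\mathbb C^K$ and Alice applies $\bar L$. Projecting onto any quantum code and decoding it is an example.

Put $M=L^\dagger L$. If the error is $E$, the unnormalised output vector is $2^{-n/2}\sum_{i=1}^K|i\rangle\otimes LEL^\dagger|i\rangle$. Its squared norm is $2^{-n}\operatorname{tr}(EMEM)$, and its squared overlap with the target is $2^{-n}(\operatorname{tr}EM)^2/K$. Averaging over $E$ gives
$$
F_{\rm out}=A(x)/B(x). \tag{4}
$$

Each accepted outcome $b$ of a bilocal Clifford protocol is a conjugate filter, with $L=(I\otimes\langle b|)C$. Here $M$ projects onto a stabiliser code whose subspace $S$ does not depend on $b$. Thus $F_{\rm out}=p(S)/p(S^\perp)$, and every isotropic $S$ of dimension $n-k$ occurs. In the language of [3], $S$ and $S^\perp$ are the preimages of the base and the pillars.

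## 4 An upper bound on the output fidelity

### 4.1 Statement of the bound

**Definition 4.1.** Write $n=6m-1-r$ with $0\le r\le5$. Put $J=2m-1$, $\gamma=(K-1)/(K+1)$ and
$$
H(t)=\sum_jh_jt^j=\frac{(1+t)^r}{(1-t^2)^{2m}},\qquad
\kappa_0=1-J\int_0^1(1-t)^{J-1}(1-8zt)^m\,dt .
$$
Define
$$
a_j=\alpha\sum_{i\le j}h_i\mu^{j-i},\qquad b_j=\beta\sum_{i\le j}h_i\nu^{j-i},\qquad g_j=\sum_{i\le j}h_i(-1)^{j-i},
$$
and
$$
R=\frac{a_J-b_J-\theta\kappa_0g_J}{a_J+b_J}\quad\text{if } r=0,\qquad
R=\frac{a_J-b_J-\theta g_J}{a_J+b_J+\gamma g_J}\quad\text{if } r\ge1 .
$$

**Theorem 4.2.** *Every conjugate filter on $n$ Werner states, and hence every bilocal Clifford protocol, satisfies*
$$
F_{\rm out}\le\bar F(n,k):=\frac1K\cdot\frac{1+\gamma R}{1-\gamma R}.
$$
*A bilocal Clifford protocol attains the bound at every $F$ if*

1. *$A_i=0$ for $1\le i\le J$;*
2. *$B_i=0$ for $1\le i<J$, and also for $i=J$ when $r=0$;*
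3. *$s_j=0$ for $j\ge4m-1$, except possibly for $j=n$ when $r=0$.*

We first collect some elementary facts. The coefficient of $t^{2l}$ in $(1-t^2)^{-2m}$ is $c_l=\binom{2m+l-1}{l}$, which is a log-concave sequence. Hence $h_j\ge0$, and $g_j=[t^j]H/(1+t)$ is nonnegative when $r\ge1$. Bernoulli's inequality gives $0\le\kappa_0\le4z=2\alpha\beta$.

Put $e_j=a_j+b_j$. Since $\mu>\nu>1$,
$$
a_j/\alpha\ge b_j/\beta\ge|g_j|,\qquad\text{so}\qquad a_j-b_j\ge\theta|g_j|\quad\text{and}\quad e_j\ge|g_j|. \tag{5}
$$
In particular $\theta\kappa_0|g_J|<2b_J$, and $0\le R<1$ for every $r$.

Finally, we set
$$
o_j=a_j-b_j-\theta\kappa g_j,\qquad\text{where}\quad\kappa=\begin{cases}\kappa_0,&r=0,\\ 1+\gamma R/\theta,&r\ge1.\end{cases}
$$

### 4.2 Truncating the shadow expansion

The polynomials $U=KA+B$ and $V=KA-B$ contain the even and the odd terms of Lemma 2.1, respectively. We bound their values at $x$ in terms of their first $2m$ coefficients $U_i$ and $V_i$.

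**Lemma 4.3.** *Let $\Lambda=(1+x)^nz^J$. Then*
$$
U(x)\ge\Lambda\sum_{i=0}^JU_i\,e_{J-i},\qquad V(x)\le\Lambda\sum_{i=0}^JV_i\,o_{J-i}.
$$
*Both are equalities under condition 3 of Theorem 4.2.*

*Proof.* We have $(1-3t)^2/(1+t)^2=1-8\zeta(t)$. Lemma 2.1 therefore gives
$$
U(t)=(1+t)^nP(\zeta(t)),\qquad V(t)=(1+t)^{n-1}(1-3t)\,Q(\zeta(t)),
$$
where
$$
P(\zeta)=\sum_lP_l\zeta^l=2K\sum_us_{2u}(1-8\zeta)^u,\qquad Q(\zeta)=\sum_lQ_l\zeta^l=2K\sum_us_{2u+1}(1-8\zeta)^u .
$$

Since $J$ is odd, Taylor's formula with integral remainder reads
$$
(1-8z)^u=\sum_{l\le J}\binom ul(-8z)^l+\varphi(u)\binom uJ(8z)^J .
$$
Here $\varphi(u)=0$ for $u\le J$, and $\varphi(u)=1-J\int_0^1(1-t)^{J-1}(1-8zt)^{u-J}dt$ otherwise. The function $\varphi$ is nondecreasing with values in $[0,1]$, and $\varphi(3m-1)=\kappa_0$.

Only $u\le3m-1$ occur in $Q$, so $\varphi(u)\le\kappa$ for all its terms. As $s_j\ge0$, we obtain
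$$
P(z)\ge\sum_{l\le J}P_lz^l,\qquad Q(z)\le\sum_{l\le J}Q_lz^l-\kappa Q_Jz^J . \tag{6}
$$
Under condition 3, every term of $P$ has $u\le J$. Every term of $Q$ then has either $u<J$ or $\varphi(u)=\kappa$. In that case (6) holds with equality.

It remains to express (6) through $U$ and $V$. We have $\zeta'(t)=(1-3t)/(1+t)^3$. For any power series $f$, the Bürmann–Lagrange formula thus gives
$$
[\zeta^J]f=[t^J]\,f(\zeta(t))\,\zeta'(t)\Bigl(\frac t{\zeta(t)}\Bigr)^{2m}=[t^J]\,f(\zeta(t))\,(1+t)^{n-2}(1-3t)H(t).
$$
Apply this to $P/(1-\zeta/z)$, to $Q/(1-\zeta/z)$ and to $Q$. By the first identity in (2),
$$
\sum_{l\le J}P_lz^l=z^J[t^J]\frac{(1-3t)HU}{\Delta},\qquad
\sum_{l\le J}Q_lz^l=z^J[t^J]\frac{(1+t)HV}{\Delta},\qquad
Q_J=[t^J]\frac{HV}{1+t}.
$$
By the other identities in (2), the series $(1-3t)H/\Delta$ has coefficients $a_j+b_j$, and $\theta(1+t)H/\Delta$ has coefficients $a_j-b_j$. The lemma follows because $U(x)=(1+x)^nP(z)$ and $V(x)=(1+x)^n\theta\, Q(z)$. ∎

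### 4.3 Comparing the two truncations

**Lemma 4.4.** *For $0\le j\le J$,*
$$
-\gamma R\,e_j\le o_j\le R\,e_j .
$$
*The right inequality is an equality at $j=J$. If $r\ge1$, the left inequality is an equality at $j=0$.*

*Proof.* We start with the left inequality. If $r=0$, then $0\le\kappa\le1$ and (5) gives $o_j\ge0$. If $r\ge1$, then
$$
o_j+\gamma Re_j=(a_j-b_j-\theta g_j)+\gamma R(e_j-g_j).
$$
Both brackets are nonnegative by (5), and both vanish at $j=0$. For the right inequality we treat two cases.

*Case $r=0$.* Here $R=o_J/e_J$, so we must show that $o_j/e_j$ is largest at $j=J$.

Since $h_{2l+1}=0$, we have $a_{2l+1}=\mu a_{2l}$, $b_{2l+1}=\nu b_{2l}$ and $g_{2l}=-g_{2l+1}=c_0+\dots+c_l$. Therefore
$$
\frac{o_{2l}}{e_{2l}}\le\frac{a_{2l}-b_{2l}}{e_{2l}}\le\frac{a_{2l+1}-b_{2l+1}}{e_{2l+1}}\le\frac{o_{2l+1}}{e_{2l+1}},
$$
and it suffices to show that the last ratio is nondecreasing in $l$.

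Put $a'_l=\alpha\mu^{2l+1}$ and $b'_l=\beta\nu^{2l+1}$. The sequences $o_{2l+1}$ and $e_{2l+1}$ are the convolutions of $c_l$ with $o'_l=a'_l-b'_l+\theta\kappa_0$ and $e'_l=a'_l+b'_l$. Using $\beta\le b'_l\le a'_l$, $\kappa_0\le4z$ and (1), we find
$$
\begin{aligned}
o'_{l+1}e'_l-o'_le'_{l+1}&=2a'_lb'_l(\mu^2-\nu^2)-\theta\kappa_0\bigl[(\mu^2-1)a'_l+(\nu^2-1)b'_l\bigr]\\
&\ge\theta a'_l(\mu+\nu)\Bigl[\frac{2\beta}z-4z(\mu+\nu)\Bigr]\\
&=4\theta a'_l(\mu+\nu)\Bigl[\frac1\alpha-1+2z\Bigr]>0 .
\end{aligned}
$$
Lemma 2.2 completes this case.

*Case $r\ge1$.* Here
$$
Re_j-o_j=R(e_j+\gamma g_j)-(a_j-b_j-\theta g_j).
$$
So we must show that $(a_j-b_j-\theta g_j)/(e_j+\gamma g_j)$ is largest at $j=J$, where it equals $R$. Its numerator is nonnegative. Dividing numerator and denominator by $e_j$, we see that it suffices to prove
$$
\frac{b_j}{a_j}\ge\frac{b_J}{a_J}\qquad\text{and}\qquad\frac{g_j}{e_j}\ge\frac{g_J}{e_J}\qquad(0\le j\le J). \tag{7}
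$$

Omit for a moment the factor $(1-t^2)^{-2m}$ from $H$. Then both ratios in (7) are nonincreasing in $j$, by Lemma 2.2. For the first, we multiply the series $\beta/(1-\nu t)$ and $\alpha/(1-\mu t)$ by $(1+t)^r$. For the second, we multiply the series $1$ and $(1+t)(1-3t)/\Delta$ by $(1+t)^{r-1}$. The series $(1+t)(1-3t)/\Delta$ has positive coefficients by (2).

Restoring the omitted factor convolves the even and the odd subsequences separately with $c_l$. So both ratios are nonincreasing along even $j$ and along odd $j$. It remains to prove (7) for $j=J-1$.

**Claim:** $h_J\le3h_{J-1}$ and $g_J\le3g_{J-1}$.

*Proof of claim.* The two inequalities state that
$$
\sum_i\Bigl[3\binom{r'}{2i}-\binom{r'}{2i+1}\Bigr]c_{m-1-i}\ge0
$$
for $r'=r$ and $r'=r-1$. If $r'\le3$, every term is nonnegative. Otherwise $n\ge2$ forces $m\ge2$, so $c_{m-1}/c_{m-2}=(3m-2)/(m-1)\le4$. The sum equals $-c_{m-1}+14c_{m-2}+3c_{m-3}$ for $r'=4$, and $-2c_{m-1}+20c_{m-2}+14c_{m-3}$ for $r'=5$. Both are positive. ∎

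Since $a_{J-1}\ge b_{J-1}$, $\mu>\nu$ and $\mu+\nu\ge6$, we have
$$
e_J=\mu a_{J-1}+\nu b_{J-1}+h_J\ge3e_{J-1}.
$$
Together with the claim, this proves the second inequality in (7) at $j=J-1$.

For the first, put $\sigma=b_J/a_J$ and $d_j=b_j-\sigma a_j$. Then $d_J=0$, and $d_{J-2}\ge0$ by monotonicity along odd indices. Moreover,
$$
\Delta(t)\sum_jd_jt^j=(p-qt)H(t),\qquad p=\beta-\sigma\alpha,\quad q=\beta\mu-\sigma\alpha\nu .
$$
By (5) we have $p\ge0$, and so $q\ge\mu p\ge3p$. Comparing coefficients of $t^J$ and using the claim gives
$$
(\mu+\nu)d_{J-1}=\mu\nu\,d_{J-2}+qh_{J-1}-ph_J\ge0 .
$$
Hence $b_{J-1}/a_{J-1}\ge\sigma$, as required. ∎

*Proof of Theorem 4.2.* Write $U_i=(K+1)A_i+(B_i-A_i)$ and $V_i=(K-1)A_i-(B_i-A_i)$. By Lemma 4.3,
$$
\gamma R\,U(x)-V(x)\ge\Lambda\sum_{i=0}^J\Bigl[(K-1)A_i\,(Re_{J-i}-o_{J-i})+(B_i-A_i)\,(\gamma Re_{J-i}+o_{J-i})\Bigr]. \tag{8}
$$
Every term is nonnegative, by (3) and Lemma 4.4. Thus $K(1-\gamma R)A(x)\le(1+\gamma R)B(x)$, and (4) gives the bound.

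Under condition 3, (8) is an equality. A stabiliser code has $A_0=B_0$. Conditions 1 and 2 then leave only the term with $A_0$ and, if $r\ge1$, the term with $B_J-A_J$. Both vanish by the equality cases of Lemma 4.4. ∎

## 5 Optimality results

### 5.1 Protocols that are optimal at every input fidelity

Call a subspace $\mathcal C=\mathcal C^\perp$ of Pauli strings on $6m$ qubits *extremal* if all its weights are even and all its nonzero weights are at least $2m+2$. Such subspaces exist for $m=1,2,3,5$ [16, 17]. As codes over $\mathbb F_4$, they are the hexacode, the dodecacode, the Hermitian self-dual $[18,9,8]$ code and the extended quadratic residue $[30,15,12]$ code.

**Theorem 5.1.** *Suppose that an extremal subspace on $6m$ qubits exists. Then $F_{\rm opt}(n,k)=\bar F(n,k)$ for*
$$
(n,k)=(6m-1,1),\quad(6m-2,1),\quad(6m-3,1),\quad(6m-3,2).
$$
*In each case one protocol is optimal for all $F\in(1/2,1)$. In particular, this determines $F_{\rm opt}(n,1)$ for $n=3,4,5,9,10,11,15,16,17,27,28,29$.*

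*Proof.* Write $n=6m-k-q$. Then $(k,q)$ is one of $(1,0),(1,1),(1,2),(2,1)$, and $r=k+q-1$. Let $T$ consist of the strings that equal $I$ on the first $k$ positions and lie in $\{I,Z\}$ on the next $q$. Let $S$ be the restriction of $\mathcal C\cap T$ to the last $n$ positions.

No nonzero element of $\mathcal C$ is supported on the first $k+q\le3$ positions. So restriction is injective on $\mathcal C$, and $\mathcal C\cap T^\perp=0$. It follows that $(\mathcal C\cap T)^\perp=\mathcal C+T^\perp$ has dimension $6m+2k+q$, and that $\dim S=n-k$. Restriction preserves $\omega$ on $T$, so $S$ is isotropic and defines a protocol. We check the three conditions of Theorem 4.2.

Nonzero elements of $S$ have weight at least $2m+2-q>J$. This is condition 1.

If $v\in S^\perp$, then $I^{\otimes(k+q)}\otimes v$ lies in $\mathcal C+T^\perp$. So $v$ is the restriction of an element of $\mathcal C$. If $v\ne0$, its weight is at least $2m+2-k-q=J+2-r$. Since $r\le2$, this gives condition 2.

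Finally, let $v$ lie in the shadow of $S$. The symplectic product of $I^{\otimes k}\otimes X^{\otimes q}\otimes v$ with any $v'\in\mathcal C\cap T$ equals $\operatorname{wt}v'$ modulo 2, which is zero. Hence $v$ is the restriction of an element of $\mathcal C$ that has $X$ or $Y$ on each of the $q$ middle positions. This element is nonzero unless $q=0$ and $v=0$, in which case $r=0$. In all other cases $n-\operatorname{wt}v\le4m-2$. Lemma 2.1 now gives condition 3. ∎

The bound is also attained for $k=1$ and $n=2,7,8$. The fidelity tables of [3] list $F^nA(x)$ for the best protocols. For these three values of $n$, they give
$$
A(t)=1+t^2,\qquad 1+13t^4+24t^5+18t^6+8t^7,\qquad1+10t^4+32t^5+40t^6+32t^7+13t^8 .
$$
For $n=2$ the three conditions are immediate. For $n=7,8$, condition 1 is visible, and condition 2 follows from the cubic infidelity reported in [3]. Condition 3 says that $(1+t)^{n-6}$ divides $A(t)$, which holds for both polynomials.

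As an example, take $n=8$ and $F=7/10$. Then $a_3=414$, $b_3=254/27$ and $g_3=8$. This gives $R=676/719$ and $\bar F=2833/2962$, in agreement with [3]. Appendix B lists the behaviour of the optima as $F\to1$.

### 5.2 The optimal fidelity for many copies

**Theorem 5.2.** *Let $1/2<F<(1+\sqrt3)/4$ and $\lambda=\frac{27}4w^2(1-w^2)^2$. Then $\lambda<1$, and for all $n\ge2$ and $1\le k\le n$,*
$$
\bigl(1-7\lambda^{n/6}\bigr)\frac{K-K^{-1}}{K+(2F)^n}\ \le\ 1-\bar F(n,k)\ \le\ 1-F_{\rm opt}(n,k)\ \le\ \frac{K-K^{-1}}{K+(2F)^n}.
$$

*Proof.* Define $\varepsilon(y)=(K-K^{-1})\,y/(1+Ky)$. This function is increasing and concave, with $\varepsilon(0)=0$. The rightmost expression in the theorem is $\varepsilon((2F)^{-n})$.

The last inequality is the random coding argument of [5], which we repeat. Choose $S$ uniformly among the isotropic subspaces of dimension $n-k$, and put $G=(F^{-n}-1)/(4^n-1)$. The symplectic group is transitive on nonzero vectors, so
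$$
\mathbb E A(x)=1+(2^n/K-1)G,\qquad \mathbb EB(x)=1+(2^nK-1)G .
$$
Some $S$ has $A(x)/B(x)\ge\mathbb EA(x)/\mathbb EB(x)=1-\varepsilon(y')$, where
$$
y'=\frac{2^nG}{1-G}=(2F)^{-n}\frac{1-F^n}{1-(4F)^{-n}}\le(2F)^{-n}.
$$

The middle inequality is Theorem 4.2. For the first, a rearrangement gives
$$
1-\bar F(n,k)=\varepsilon(y),\qquad y=\frac{1-R}{1+R}. \tag{9}
$$
We may assume $7\lambda^m<1$. By concavity and $m>n/6$, it suffices to show that $y\ge(1-7\lambda^m)(2F)^{-n}$.

Extend the sums defining $a_J$ and $b_J$ to all $i$. Since $\zeta(x)=\zeta(w)=z$ and $\alpha x/(1+x)=\beta w/(1+w)=z$, the results are
$$
a^*=\alpha\mu^JH(x)=z^{-J}(1+x)^{-n},\qquad b^*=\beta\nu^JH(w)=z^{-J}(1+w)^{-n}.
$$
Thus $a_J\le a^*$ and $b^*/a^*=(2F)^{-n}$.

The assumption on $F$ means that $w<\tau:=1/\sqrt3$. On $[0,1]$, the function $t^2(1-t^2)^2$ takes its maximum $4/27$ only at $\tau$, so $\lambda<1$. Using $r\le5$ and $w>1/3$, we get
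$$
1-\frac{b_J}{b^*}=\frac{\sum_{i\ge2m}h_iw^i}{H(w)}\le\Bigl(\frac w\tau\Bigr)^{2m}\frac{H(\tau)}{H(w)}=\lambda^m\Bigl(\frac{1+\tau}{1+w}\Bigr)^r\le3\lambda^m .
$$

If $r\ge1$, then $g_J\ge0$ gives $y\ge b_J/a_J\ge(1-3\lambda^m)(2F)^{-n}$.

If $r=0$, then $y=(b_J-\delta)/(a_J+\delta)$ with $\delta=\theta\kappa_0|g_J|/2$. Here $|g_J|=\binom{3m-1}{m-1}\le(27/4)^m$ and $b^*=\beta w(27/4)^m\lambda^{-m}$. Hence $\delta\le\alpha\nu\lambda^mb^*\le2\lambda^mb^*$. As $b^*\le a^*$, we conclude that
$$
y\ge\frac{1-5\lambda^m}{1+2\lambda^m}\,(2F)^{-n}\ge(1-7\lambda^m)(2F)^{-n}. \qquad∎
$$

For one output pair, the smallest infidelity in this range is therefore $(\tfrac32+o(1))(2F)^{-n}$.

No converse that holds for all PPT operations can give this result. Let $\Phi$ be the projector onto $|\Phi^+\rangle$. Consider the map that outputs $\Phi$ on the measurement outcome $\Phi^{\otimes n}$, outputs $(I-\Phi)/3$ on the outcome $(I-\Phi)^{\otimes n}$, and fails otherwise. The eigenvalues of its partially transposed Choi matrix are positive multiples of $3^j+3(-1)^j$ and $3^j-(-1)^j$, for $0\le j\le n$. These are nonnegative, so a small multiple of the map is a branch of a PPT instrument. Its infidelity is below $((1-F)/F)^n$, which is exponentially smaller than $(2F)^{-n}$.

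### 5.3 Adaptive protocols

We first show that no syndrome gives a higher fidelity than the trivial one. This is an instance of Griffiths' second inequality, and the proof uses Ginibre's doubling argument [18].

**Lemma 5.3.** *For every isotropic $S$ and every string $e$,*
$$
\frac{p(e+S)}{p(e+S^\perp)}\le\frac{p(S)}{p(S^\perp)} .
$$

*Proof.* Let $\chi(v)=(-1)^{\omega(e,v)}$. The Fourier transform of $p$ is $w^{\operatorname{wt}v}$. By Poisson summation, $p(S)p(e+S^\perp)-p(e+S)p(S^\perp)$ is a positive multiple of
$$
\sum_{u\in S^\perp,\,v\in S}(\chi(v)-\chi(u))\,w^{\operatorname{wt}u+\operatorname{wt}v}=\sum_{d\in S^\perp}(1-\chi(d))\sum_{v\in S}\chi(v)\,w^{\operatorname{wt}v+\operatorname{wt}(v+d)} .
$$
Fix $d$. As a function of $v$, the last power of $w$ is a product over positions. Its factor at position $i$ is $w^2+(1-w^2)\mathbf 1_{\{I\}}$ if $d_i=I$, and $w^2+(w-w^2)\mathbf 1_{\{I,d_i\}}$ otherwise. The product is thus a nonnegative combination of indicator functions of subspaces. The sum of a character over a subspace is nonnegative, so every term in the sum over $d$ is nonnegative. ∎

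**Corollary 5.4.** *Consider any finite-round LOCC protocol with postselection from $n$ Werner states to $k$ pairs. Suppose that Alice uses only Clifford gates, ancillas in the state $|0\rangle$, Pauli measurements, discarding and classical control. Bob is unrestricted. Then $F_{\rm out}\le\bar F(n,k)$.*

*Proof.* Refine the protocol into branches with one product Kraus operator each, treating discarded qubits as measured. It suffices to bound the fidelity of one branch.

The Choi vector of Alice's operator is proportional to a stabiliser state. Every bipartite stabiliser state is equivalent, under Clifford unitaries on the two parts, to Bell pairs together with qubits in the state $|0\rangle$ [19]. So, up to a scalar, her operator is $(I\otimes\langle0|^{\otimes(n-k')})\bar C$ followed by an isometry, for some Clifford $C$ and some $0\le k'\le k$. Let $S$ be the associated subspace, and put $K'=2^{k'}$ and $F'=p(S)/p(S^\perp)$.

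Let $\rho$ be the unnormalised state before Alice's isometry and before Bob's operator. In Bob's basis given by $C$, it is a direct sum over syndromes of Bell-diagonal states on $k'$ pairs. After normalisation, each of these has largest eigenvalue at most $F'$ by Lemma 5.3, and has maximally mixed marginals. Hence
$$
\rho\le K'F'\,I\otimes\rho_B .
$$
This inequality is preserved by an isometry on Alice's side and by any Kraus operator on Bob's side. Taking the overlap with the target then shows that the branch has fidelity at most $K'F'/K$.

By Definition 4.1, $\gamma R$ is nondecreasing in $K$. So Theorem 4.2 gives $K'F'\le K\bar F(n,k)$ when $k'\geq 1$. For $k'=0$ the same inequality holds because $K'F'=1$. ∎

Theorems 5.1 and 5.2 therefore also give the optimum over this larger class.

## 6 Conclusions and discussion

We bounded the output fidelity of bilocal Clifford protocols on any number of Werner states. The bound identifies optimal protocols for block sizes as large as $n=29$, where enumeration is out of reach. For $F<(1+\sqrt3)/4$, it determines the optimal infidelity for all $n$ and $k$, up to an exponentially small relative error.

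The bound is not attained for every $n$. At $n=6$ and $k=1$ it gives a leading infidelity of $\frac{20}{27}(1-F)^3$, whereas the optimum found in [3] is $\frac{24}{27}(1-F)^3$.

We also do not determine the asymptotics for $F\ge(1+\sqrt3)/4$. At this endpoint the input infidelity is $(3-\sqrt3)/4$, which equals Rains's asymptotic bound on the relative distance of qubit codes [12]. This suggests that a substantially larger range would require better distance bounds. Finally, we do not know whether the bound holds when both parties are unrestricted.

## A Background on the shadow enumerator

We prove Lemma 2.1 using the two-copy picture of [14]. On two copies of one qubit, the operator $I\otimes I+t(X\otimes X+Y\otimes Y+Z\otimes Z)$ has eigenvalue $1+t$ on the symmetric subspace and $1-3t$ on the singlet. Let $\Pi_j$ project onto the states in which exactly $j$ of the $n$ positions are singlets. Then
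$$
\sum_Et^{\operatorname{wt}E}E\otimes E=\sum_j(1+t)^{n-j}(1-3t)^j\,\Pi_j .
$$
Taking the trace against $M\otimes M$ gives the formula for $A$, with $s_j=\operatorname{tr}[(M\otimes M)\Pi_j]\ge0$. The swap of the two copies acts as $(-1)^j$ on the range of $\Pi_j$. Inserting it in the trace gives the formula for $B$.

For a stabiliser code, substitute $t=(1-u)/(3+u)$ in the formula for $A$. This yields
$$
4^n\sum_js_ju^j=\sum_{v'\in S}(3+u)^{n-\operatorname{wt}v'}(1-u)^{\operatorname{wt}v'}=\sum_vu^{n-\operatorname{wt}v}\sum_{v'\in S}(-1)^{\operatorname{wt}v'+\omega(v,v')},
$$
where the second equality is checked one position at a time. We have $\operatorname{wt}(v+v')\equiv\operatorname{wt}v+\operatorname{wt}v'+\omega(v,v')\pmod 2$, so the parity of the weight is linear on $S$. The inner sum therefore vanishes unless $v$ lies in the shadow. ∎

## B Analytical expressions

Let $k=1$ and $\epsilon=1-F$. As $\epsilon\to0$, we have $x\sim\epsilon/3$ and $a_J\sim x^{-J}$, and (9) gives $1-\bar F\sim3y/2$. Put $N=c_0+\dots+c_{m-1}=\binom{3m-1}{m-1}$.

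For $r\ge2$ we have $g_J>0$ and $b_J\to0$, so $1-\bar F\sim g_Jx^{2m-1}$.

For $r=1$ we have $g_J=0$ and $b_J\sim4Nx$, so $1-\bar F\sim6Nx^{2m}$.

For $r=0$, put $\eta=(m-1)/(2m+1)$. Then $2b_J=4Nx(1+(3+8\eta)x)+O(x^3)$ and $\theta\kappa_0=4x(1-(7+8\eta)x)+O(x^3)$. Hence $1-\bar F\sim\frac{18nN}{2m+1}x^{2m+1}$.

For the protocols of Theorem 5.1, the leading terms of $1-F_{\rm opt}(n,1)$ are as follows.

| $n$ | leading term | $n$ | leading term | $n$ | leading term |
|---|---|---|---|---|---|
| 3 | $\epsilon/3$ | 4 | $6(\epsilon/3)^2$ | 5 | $30(\epsilon/3)^3$ |
| 9 | $4(\epsilon/3)^3$ | 10 | $30(\epsilon/3)^4$ | 11 | $198(\epsilon/3)^5$ |
| 15 | $21(\epsilon/3)^5$ | 16 | $168(\epsilon/3)^6$ | 17 | $1224(\epsilon/3)^7$ |
| 27 | $715(\epsilon/3)^9$ | 28 | $6006(\epsilon/3)^{10}$ | 29 | $47502(\epsilon/3)^{11}$ |

The first row agrees with the expansions in [3].
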